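# Sharp positivity thresholds for indefinite sublinear elliptic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann, Ramos Quoirin and Umezu proved by compactness that all nontrivial nonnegative solutions of $-\Delta u=a(x)u^q$ are strongly positive if $q$ is close to $1$ or $a^-$ is small, provided $\{a>0\}$ has finitely many components. We replace both smallness conditions by the single condition $(1-q)^2\|a^-\|_{L^r}\le c$, in which the exponent $2$ is optimal. We also allow infinitely many components, under a scale-invariant hypothesis that is necessary and sufficient in a model class. For finitely many separated components and large $a^-$, we find the exact asymptotic threshold and the exact number of solutions. Finally, we show that the exponents admitting a strongly positive solution form an interval, which answers a question of the same authors.

## 1. Introduction

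Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded smooth domain. Let $N<r<\infty$, and let $a\in L^r(\Omega)$ change sign. For $\mu>0$ put $a_\mu=a^+-\mu a^-$ and consider

$$-\Delta u=a_\mu(x)f(u),\qquad u\ge0\quad\text{in }\Omega, \tag{P}$$

with either $u=0$ or $\partial_\nu u=0$ on $\partial\Omega$. All our results cover both boundary conditions. Solutions belong to $W^{2,r}(\Omega)\subset C^1(\overline\Omega)$. Except in Theorem 1(a), $f(s)=s^q$ with $0<q<1$. We always write $\varepsilon=1-q$.

We call $u$ *strongly positive*, written $u\gg0$, if $u>0$ in $\Omega$ and $\partial_\nu u<0$ on $\partial\Omega$ (Dirichlet case), or if $u>0$ on $\overline\Omega$ (Neumann case). Let $\mathcal A(a_\mu)$ be the set of $q\in(0,1)$ for which every nontrivial solution is strongly positive. Let $\mathcal I(a_\mu)$ be the set for which some solution is.

### Known results

Assume that $\{a>0\}$ is, up to a null set, an open set with **finitely many components**. The main theorems of [1] state the following.

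* Nontrivial Dirichlet solutions are strongly positive if $\|a^-\|_r$ is small, for a class of sublinear $f$ (Theorem 1.1).
* $\mathcal A(a)$ contains an interval $(q_0,1)$ (Theorems 1.3 and 1.7).
* $\mathcal A(a)$ is itself an interval, assuming $\int a<0$ in the Neumann case (Theorem 1.9).

The proofs are by contradiction and give no rate. The survey [2, §4] retains the finiteness hypothesis, and dispenses with it only for the ground state. Related qualitative results hold for the $p$-Laplacian [5] and in $\mathbb R^N$ [8]. Explicit conditions for the existence of a positive solution are known in special situations, such as radial ones (see [2]). In general, a useful bound for $q_0$ is described in [4, §2.2] as hard to obtain.

In the opposite direction, Dirichlet solutions vanish at the centre of a ball on which $a^-\ge C(1-q)^{-2}$; see [6] and [2, §2]. For fixed $q$ and $m$ separated components, the Dirichlet problem has one nontrivial solution for small $\mu$ and exactly $2^m-1$ for large $\mu$ [7], following [9]. The transition values are not determined there. Whether $\mathcal I(a)$ is connected is asked in [3, Remark 5.3(i)].

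### New results

A *well* is a connected open set $\omega\subset\Omega$ in which $a\ge0$ and $a\not\equiv0$. A solution is superharmonic in a well, so it is either positive or identically zero there. In the first case we call the well *active*.

A *$K$-link* from a well $\omega$ to a well $\omega'$ consists of a ball $B_{2\rho}(x)\subset\omega$ with $\int_{B_\rho(x)}a>0$, and a path of length at most $K\rho$ from $x$ to a point of $\omega'$. We require that the open $2\rho$-neighbourhood $T$ of the path lie in $\Omega$ and that

$$\Big(\rho^{-N}\int_T(a^-)^r\Big)^{1/r}\le K\rho^{-N}\int_{B_\rho(x)}a. \tag{1}$$

**(H)** There are a family $\mathcal W$ of wells covering $\{a>0\}$ up to a null set, a finite subfamily $\mathcal W_0$, and $K\ge1$, such that from every well of $\mathcal W\setminus\mathcal W_0$ a finite chain of $K$-links within $\mathcal W$ leads to $\mathcal W_0$.

The hypothesis of [1] gives (H) with $\mathcal W=\mathcal W_0$. The smooth weight $e^{-1/|x|}\sin(1/|x|)$ on the unit ball has infinitely many components and satisfies (H), because consecutive shells have comparable widths and amplitudes.

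**Theorem 1.** (a) *Assume (H). There exist $c_0>0$, depending only on $\Omega$, $r$ and the restriction of $a$ to the wells of $\mathcal W_0$, and $c_1=c_1(N,r,K)>0$, with the following property. Let $0\le q<1$ and $L\ge1$. Let $u$ be a nontrivial solution of (P), where $f\ge0$ is continuous and, with the convention $0^0=1$,*

$$f(\tau s)\le L\tau^qf(s)\qquad(0\le\tau\le1,\ 0<s\le\max u). \tag{2}$$

*If*

$$L^2\mu(1-q)^2\le\min\{c_0/\|a^-\|_r,\ c_1\},$$

*then $u\gg0$. If $\mathcal W=\mathcal W_0$, one may take $c_1=\infty$.*

(b) *Let $f(s)=s^q$, and do not assume (H). Every solution that is not strongly positive satisfies*

$$\|u\|_\infty^{1-q}\le C(\Omega,r)(1-q)^2\|a_\mu\|_r.$$

With $L=\mu=1$, part (a) gives Theorems 1.3 and 1.7 of [1] for all $q$ with $1-q\le(c_0/\|a^-\|_r)^{1/2}$.

With $q=0$, it gives Theorem 1.1 of [1]. Indeed, sublinearity at infinity bounds Dirichlet solutions by some $s_0$ independent of $a^-$. On $[0,s_0]$ the hypotheses of [1] give $f(s)\ge cs$ and $f(\tau s)\le f(s)+Cs$, and (2) follows.

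The next theorem gives the exact constant, under the following hypothesis.

**(S)** There are Lipschitz wells $\omega_1,\dots,\omega_m$ with disjoint closures such that $a$ is continuous and negative on $F=\overline\Omega\setminus\bigcup_i\overline\omega_i$. In the Neumann case, also $\overline\omega_i\subset\Omega$.

Write $[m]=\{1,\dots,m\}$. Let $R_i^{-2}$ be the principal Dirichlet eigenvalue of $-\Delta\phi=\lambda a\phi$ in $\omega_i$, with $R_i>0$. Define

$$D_i(x)=\sup\{h(x):h\in W^{1,2r}(\Omega),\ h=0\text{ in }\omega_i,\ |\nabla h|^2\le a^-\text{ a.e.}\}.$$

This is the Agmon distance [13] to $\omega_i$ for the metric $a^-dx^2$. The admissible class is closed under maxima, weakly compact in $W^{1,2r}$ and compact in $C(\overline\Omega)$. Hence $D_i$ is itself admissible, and it has a constant value $D_{ij}$ on $\omega_j$. Small multiples of cutoff functions show that $D_i>0$ outside $\overline\omega_i$.

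For nonempty proper subsets $J\subset[m]$, set

$$\tau(J)=\max_{i\in J,\ j\notin J}\frac{R_i}{D_{ij}},$$

and put

$$t_0=\inf_{x\in F}\max_i\frac{R_i}{D_i(x)},\qquad t_1=\min_J\tau(J),\qquad t=\tfrac12(1-q)\sqrt\mu .$$

Here $t_1=\infty$ if $m=1$. The *active set* of a solution is the set of indices of its active wells.

**Theorem 2.** *Assume (S). For each $\eta>0$ there is $\mu_0$ such that the following hold for all $\mu\ge\mu_0$ and all $q\in(0,1)$.*

1. *Exactly one solution has active set $[m]$. It is strongly positive if $t\le t_0-\eta$, and vanishes on a nonempty open set if $t\ge t_0+\eta$.*
2. *A nonempty proper subset $J$ is the active set of exactly one solution if $t\ge\tau(J)+\eta$, and of no solution if $t\le\tau(J)-\eta$.*

*Consequently, as $\mu\to\infty$,*

$$\inf\mathcal A(a_\mu)=1-\frac{2\min\{t_0,t_1\}+o(1)}{\sqrt\mu},\qquad \inf\mathcal I(a_\mu)=1-\frac{2t_0+o(1)}{\sqrt\mu}.$$

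In particular, the exponent $2$ in Theorem 1(a) is optimal for all $N$ and $r$. For example, if $\Omega$ is convex and $a=1_\omega-1_{\Omega\setminus\omega}$ for a Lipschitz domain $\omega\Subset\Omega$, then

$$1-\inf\mathcal A(a_\mu)\sim\frac{2}{\sqrt{\mu\lambda_1(\omega)}\,\max_{\overline\Omega}\operatorname{dist}(\cdot,\omega)}.$$

Hypothesis (H) cannot be dropped. We do not claim that it is necessary for every weight, but it is necessary in the following class.

**Theorem 3.** *Let $B^k=B_{r_k}(x_k)$, $k\in\mathbb N$, be balls whose concentric triples $3B^k$ are pairwise disjoint and lie in a fixed compact subset of $\Omega$. Let $a\in L^\infty(\Omega)$ satisfy $0<\alpha\le a\le1$ on $\bigcup B^k$ and $a\le-1$ elsewhere. Then $\mathcal A(a)\neq\emptyset$ if and only if (H) holds with $\mathcal W=\{B^k\}$. Otherwise, for $\mu=1$ and every $q\in(0,1)$, there is a nontrivial solution with compact support in $\Omega$.*

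For instance, take $\Omega=B_1(0)$ and $x_k=2^{-k}e_1$, $k\ge5$. Then (H) holds for $r_k=2^{-k}/10$ and fails for $r_k=4^{-k}$.

**Theorem 4.** *Let $a\in L^r(\Omega)$ be any sign-changing weight, with $\int a<0$ in the Neumann case. If $q_0$ belongs to $\mathcal I(a)$ or to $\mathcal A(a)$, then $[q_0,1)$ is contained in the same set.*

**Sources of the methods.** Applying a quantitative linear Harnack estimate to $u+\text{const}$ is an idea that Sirakov and Souplet [10] used for Vázquez's maximum principle. The logarithmic Caccioppoli inequality is classical. Lemma 9 is a variant of the Picone arguments in [5, 7, 11], and comparison results of this kind appear already in [9]. Powers of solutions are used to change the exponent in [1, Lemma 2.7].

## 2. Propagation of positivity

Put $\sigma=2-N/r>0$. In this section $0\le q<1$.

**Lemma 5.** *Let $O\subset\mathbb R^N$ be open. Let $0<w\in W^{2,r}_{\rm loc}(O)$ satisfy $\Delta w\le Vw$, where $V\ge0$ and $\|V\|_{L^r(O)}\le A^2$. Let $g=\log w$, and let $G(y,s)$ be the mean of $g$ over $B_s(y)$. If $B_{2s}(y)\subset O$, then, with $C=C(N,r)$,*

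$$|\nabla_yG|+|\partial_sG|\le Cs^{-1}(1+As^{\sigma/2}), \tag{3}$$

$$g(y)\ge G(y,s)-C(1+As^{\sigma/2}). \tag{4}$$

*Proof.* We have $\Delta g+|\nabla g|^2\le V$. Multiplying by the square of a cutoff $\zeta$ and using Young's inequality gives

$$\int\zeta^2|\nabla g|^2\le2\int V\zeta^2+4\int|\nabla\zeta|^2.$$

So the mean of $|\nabla g|^2$ over $B_s(y)$ is at most $C(A^2s^{-N/r}+s^{-2})$. Since $G(y,s)$ is the mean of $g(y+s\xi)$ over $\xi\in B_1$, (3) follows.

The mean of $g$ over $\partial B_\tau(y)$ has $\tau$-derivative equal to $\tau/N$ times the mean of $\Delta g$ over $B_\tau(y)$. This is at most $CA^2\tau^{\sigma-1}$. Thus $G(y,s)\le g(y)+CA^2s^\sigma$, which proves (4) when $As^{\sigma/2}\le1$.

Otherwise, apply this bound at $s_*=A^{-2/\sigma}<s$ and integrate (3) from $s_*$ to $s$. Since $\log(s/s_*)\le CAs^{\sigma/2}$, we again get (4). ∎

We apply this to nonnegative $u\in W^{2,r}$ satisfying

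$$\Delta u\le b\,u^q,\qquad 0\le b\in L^r. \tag{5}$$

For $\theta>0$, the function $w=u+\theta^{1/\varepsilon}$ satisfies $\Delta w\le bw^{-\varepsilon}w\le(b/\theta)w$. So Lemma 5 applies with $V=b/\theta$. From now on $g$ and $G$ refer to this $w$. Since $2^{1/\varepsilon}\ge2$,

$$\varepsilon g(y)\ge\log(2\theta)\quad\Longrightarrow\quad u(y)\ge\theta^{1/\varepsilon}. \tag{6}$$

**Lemma 6.** *There is $c=c(N,r,K)>0$ with the following property. Let $T$ be the $2\rho$-neighbourhood of a path from $x$ to $y$ of length at most $K\rho$. If (5) holds in $T$, $u\ge1$ in $B_\rho(x)$, and $\varepsilon^2\rho^\sigma\|b\|_{L^r(T)}\le c$, then $u(y)>0$.*

*Proof.* Take $\theta=c$, so that we may use $A=\varepsilon^{-1}\rho^{-\sigma/2}$. We have $G(x,\rho)\ge0$. Integrate (3) along the path with $s=\rho$, and then use (4). This gives $\varepsilon g(y)\ge-C'$, where $C'=C'(N,r,K)$ does not depend on $c$. Choose $c=e^{-C'}/2$ and apply (6). ∎

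Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Fix $\rho_0\le1$ so small that $d$ is smooth on $\{d\le4\rho_0\}$ and $\{d>2\rho_0\}$ is a nonempty connected smooth domain.

**Lemma 7.** *There are $\beta\ge3$ and $\delta_0\in(0,\rho_0]$, depending only on $\Omega$ and $r$, with the following property. Put $\delta_\varepsilon=\delta_0\varepsilon^\beta$. Let $u$ satisfy (5) in $\Omega$ and the boundary condition. If $\varepsilon^3\|b\|_r\le\theta$ and $u\ge\theta^{1/\varepsilon}$ on $\{d\ge\delta_\varepsilon\}$, then $u\gg0$.*

*Proof.* Replacing $u$ by $u/\theta^{1/\varepsilon}$ and $b$ by $b/\theta$, we may assume $\theta=1$. Fix $p\in(N,r)$ and define $\beta$ by $3/\beta=1/p-1/r$. Write $\delta=\delta_\varepsilon$ and $\Sigma=\{d<\delta\}$. The set $\{u<1\}$ lies in $\Sigma$, and $\Delta u\le b$ there.

*Dirichlet case.* Let $C_1$ bound $|\Delta d|$ on $\{d\le\rho_0\}$, and take $2C_1\delta_0\le1$. Then

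$$h=\frac{d+C_1d^2}{2\delta}\quad\text{satisfies}\quad\Delta h\ge0,\quad\frac d{2\delta}\le h\le\frac d\delta\quad\text{in }\Sigma. \tag{7}$$

Let $-\Delta\psi=b$ in $\Omega$, with $\psi=0$ on $\partial\Omega$. The $W^{2,r}$ estimate gives $0\le\psi\le C\varepsilon^{-3}d\le d/(4\delta)$ if $\delta_0$ is small.

The function $u-h+\psi$ is nonnegative on $\partial\Sigma$. Wherever it is negative in $\Sigma$ we have $u<1$, so it is superharmonic there. By the maximum principle, $u\ge h-\psi\ge d/(4\delta)$ in $\Sigma$.

*Neumann case.* Solve $-\Delta\psi=b1_\Sigma-k1_{\Omega\setminus\Sigma}$ with $\partial_\nu\psi=0$ and $\min\psi=0$, where the constant $k$ makes the right side have mean zero. For small $\delta_0$,

$$\|\psi\|_\infty\le C\|b1_\Sigma\|_p\le C\delta^{3/\beta}\varepsilon^{-3}=C\delta_0^{3/\beta}<1.$$

The function $\zeta=(1-\psi-u)_+$ vanishes where $u\ge1$. Hence $\int|\nabla\zeta|^2=\int\zeta\,\Delta(u+\psi)\le0$. As $\zeta=0$ outside $\Sigma$, we get $\zeta\equiv0$, that is, $u\ge1-\psi>0$. ∎

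For $y\in\overline\Omega$ and $\rho\le\rho_0$, put $y^\rho=y$ if $d(y)\ge2\rho$. Otherwise let $y^\rho$ be the point with $d=2\rho$ on the inner normal through $y$. If $s\le\rho$ and $2s\le d(y)$, integrating (3) along $\tau\mapsto(y^\tau,\tau)$, $s\le\tau\le\rho$, gives

$$|G(y,s)-G(y^\rho,\rho)|\le C\big(\log(\rho/s)+A\rho^{\sigma/2}\big). \tag{8}$$

Take $s=\delta_\varepsilon/2$ and use (4). For $d(y)\ge\delta_\varepsilon$ and $\delta_\varepsilon\le\rho\le\rho_0$ we obtain

$$\varepsilon g(y)\ge\varepsilon G(y^\rho,\rho)-C(\Omega,r)\big(\varepsilon\log(e/\varepsilon)+\varepsilon A\rho^{\sigma/2}\big). \tag{9}$$

**Proposition 8.** *For $0<\kappa\le\rho_0$ there is $c=c(\Omega,r,\kappa)>0$ with the following property. Let $u$ satisfy (5) in $\Omega$ and the boundary condition. Suppose $u\ge1$ on $B_s(x)$, where $s=\kappa\varepsilon^2$ and $B_{2s}(x)\subset\Omega$. If $\varepsilon^2\|b\|_r\le c$, then $u\gg0$.*

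*Proof.* Take $\theta=c$ and $A=1/\varepsilon$. The constants below depend only on $\Omega,r,\kappa$.

Since $G(x,s)\ge0$, (8) gives $\varepsilon G(x^{\rho_0},\rho_0)\ge-C$. Integrating (3) along paths of bounded length gives $\varepsilon G(\cdot,\rho_0)\ge-C'$ on $\{d\ge2\rho_0\}$. By (9), $\varepsilon g\ge-C''$ on $\{d\ge\delta_\varepsilon\}$. Choose $c=e^{-C''}/2$, and apply (6) and Lemma 7. ∎

## 3. Proof of Theorem 1

(a) A nontrivial constant solution can occur only in the Neumann case, and is then strongly positive. So assume $u$ is nonconstant. Then $0<\int|\nabla u|^2=\int a_\mu f(u)u$, so some well of $\mathcal W$ is active.

Let $B_{2\rho}(x)$ lie in an active well, with $M:=\int_{B_\rho(x)}a>0$. Let $k>0$ be the minimum of $u$ on $\overline{B_\rho(x)}$. The Green function of $B_{2\rho}(x)$ is at least $c_N\rho^{2-N}$ when both points lie in $\overline{B_\rho(x)}$. Also, $f(u)\ge f(k)/L$ on that ball, by (2). Therefore

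$$k\ge c_N\rho^{2-N}Mf(k)/L.$$

The function $\chi(s)=1-(1-s)_+^3$ is $C^2$ and concave. It satisfies $0\le\chi'\le3$ on $[0,\infty)$ and $\chi(s)\ge s$ on $[0,1]$. Put $\tilde u=\chi(u/k)$. By (2) and the last inequality,

$$\Delta\tilde u\le3\mu a^-\frac{f(u)}k1_{\{u<k\}}\le b\,\tilde u^q,\qquad b=C_NL^2\mu\rho^{N-2}M^{-1}a^-.$$

Moreover, $\tilde u=1$ on $B_\rho(x)$ and $\tilde u$ satisfies the boundary condition.

Suppose this is the ball of a $K$-link. Then (1) gives $\rho^\sigma\|b\|_{L^r(T)}\le C_NL^2\mu K$. By Lemma 6, the target well is active provided $L^2\mu\varepsilon^2\le c_1(N,r,K)$. Following a chain, we find an active well in $\mathcal W_0$. This step is not needed if $\mathcal W=\mathcal W_0$.

In each well of $\mathcal W_0$, fix in advance one ball as above with $\rho\le\rho_0$. Apply Proposition 8, with $\kappa=\rho$, to the function $\tilde u$ built from the ball in the active well. If $L^2\mu\varepsilon^2\|a^-\|_r\le c_0$, it gives $\tilde u\gg0$. Hence $u\gg0$.

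(b) Let $u\not\equiv0$ attain its maximum $M$ at $x_0$. Suppose $\varepsilon^2M^{-\varepsilon}\|a_\mu\|_r\le c\le1$. The function $\tilde u=2u/M$ satisfies $|\Delta\tilde u|\le b\tilde u^q$ with $b=2M^{-\varepsilon}|a_\mu|$.

The $W^{2,r}$ estimate gives $|\nabla\tilde u|\le C\varepsilon^{-2}$. So $\tilde u\ge1$ on $B_s(x_0^s)$ for $s=\kappa\varepsilon^2$, with $\kappa=\kappa(\Omega,r)$. If $c=c(\Omega,r)$ is small, Proposition 8 gives $u\gg0$. ∎

## 4. Comparison and existence

From now on $f(s)=s^q$ and $0<q<1$. In this section $a\in L^r$ is any sign-changing weight, and the equation is $-\Delta u=au^q$.

Sub- and supersolutions are nonnegative $C^1(\overline\Omega)$ functions satisfying the corresponding weak inequality against nonnegative Lipschitz test functions. In the Dirichlet case, test functions and subsolutions vanish on $\partial\Omega$.

**Lemma 9.** *Let $u$ be a subsolution and $U$ a supersolution. If $a^+u=0$ a.e. on $\{U=0\}$, then $u\le U$.*

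*Proof.* For $s>0$ put $U_s=U+s$, $\tau=u/U_s$ and $\varphi=(u^{q+1}-U_s^{q+1})_+$. Test the two inequalities with $\varphi/u^q$ and $\varphi/U_s^q$ respectively, and subtract. We get

$$\int_{\{u>U_s\}}E\le\int a^+\big(1-(U/U_s)^q\big)u^{q+1},$$

where

$$E=(1+q\tau^{-q-1})|\nabla u|^2+(1+q\tau^{q+1})|\nabla U|^2-(1+q)(\tau^q+\tau^{-q})\nabla u\cdot\nabla U.$$

By hypothesis, the right side tends to $0$ as $s\to0$.

Use $2\tau^q\nabla u\cdot\nabla U\le|\nabla u|^2+\tau^{2q}|\nabla U|^2$ and $2\tau^{-q}\nabla u\cdot\nabla U\le\tau^{-2q}|\nabla u|^2+|\nabla U|^2$. These give

$$E\ge\Phi(1/\tau)|\nabla u|^2+\Phi(\tau)|\nabla U|^2,\qquad\Phi(\tau)=\tfrac{1-q}2+q\tau^{1+q}-\tfrac{1+q}2\tau^{2q}.$$

We have $\Phi(1)=0$, and $\Phi'$ has the sign of $\tau-1$. So $\Phi>0$ on $[0,\infty)\setminus\{1\}$.

By Fatou's lemma, and since $\nabla U=0$ a.e. on $\{U=0\}$, both gradients vanish a.e. on $\{u>U\}$. Thus $(u-U)_+$ is constant. If it were positive, $u$ would be a positive constant subsolution. This is impossible because $a^-\not\equiv0$. ∎

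**Lemma 10.** *Assume $\int a<0$ in the Neumann case. Then there is a nontrivial solution that is positive in every well.*

*Proof.* This is standard. The energy $\int\big(\frac12|\nabla u|^2-\frac1{q+1}a|u|^{q+1}\big)$ is coercive; for the Neumann case see the proof of [1, Corollary 1.8]. Its infimum is negative, and a nonnegative minimizer is a solution. If the minimizer vanished in a well, adding a small bump there would lower the energy. ∎

We also record a direct computation. For $v\in W^{2,r}(\Omega)$ positive on $\overline\Omega$ and $U=v^{1/\varepsilon}$,

$$-\Delta U\ge aU^q\quad\Longleftrightarrow\quad-\Delta v\ge\varepsilon a+\frac q\varepsilon\frac{|\nabla v|^2}v. \tag{10}$$

## 5. Proof of Theorem 2

Assume (S). For nonempty $J\subset[m]$ put

$$a_{\mu,J}=\sum_{i\in J}a1_{\omega_i}-\mu a^-.$$

A function vanishing on all $\omega_j$, $j\notin J$, solves the problem with weight $a_\mu$ if and only if it solves the problem with weight $a_{\mu,J}$.

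**Lemma 11.** *Given $t'>0$ and $\eta>0$, there are $C$ and $\mu_0$ with the following property. If $\mu\ge\mu_0$, $q\in(0,1)$ and $t\ge t'+\eta$, then every solution with weight $a_{\mu,J}$ satisfies*

$$u^{\varepsilon/2}\le C^\varepsilon\max_{i\in J}(R_i+\eta-t'D_i)_+ .$$

*Proof.* We build a supersolution from two functions $h$ and $P$ that do not depend on $\mu$ or $q$.

*Step 1: the function $h$.* Let $h_0=\max_{i\in J}(R_i-t'D_i)+\eta/2$, so that $|\nabla h_0|^2\le t'^2a^-$. We claim there is $h\in C^\infty(\overline\Omega)$, constant near each $\overline\omega_j$, such that

$$|h-h_0|<\eta/4,\qquad|\nabla h|^2\le(t'+\eta/2)^2a^-,$$

and $\partial_\nu h=0$ in the Neumann case.

First compose $h_0$ with a $1$-Lipschitz function that is uniformly close to the identity and constant near each of the values $h_0|_{\omega_j}$. The result $h_1$ is constant near each $\overline\omega_j$ and obeys the same gradient bound as $h_0$.

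Next put $h_2(x)=(\varrho_\delta*h_1)(x+\delta X(x))$. Here $\varrho_\delta$ is a mollifier and $X$ is a smooth field equal to $2\nabla d$ near $\partial\Omega$. The function $a^-$ is positive and uniformly continuous on compact subsets of $F$. Hence, as $\delta\to0$, we have $h_2\to h_1$ uniformly and $|\nabla h_2|\le(t'+o(1))\sqrt{a^-}$. Fix a small $\delta$. In the Dirichlet case take $h=h_2$.

In the Neumann case take

$$h=h_2-\delta'(1-e^{-d/\delta'})\,\zeta\,\nabla h_2\cdot\nabla d.$$

Here $0\le\zeta\le1$ is a cutoff equal to $1$ near $\partial\Omega$ and supported in a collar contained in $F$. Then $\partial_\nu h=0$. On the support of $\zeta$,

$$\nabla h=\nabla h_2-\zeta e^{-d/\delta'}(\nabla h_2\cdot\nabla d)\nabla d+O(\delta'),$$

so $|\nabla h|\le|\nabla h_2|+O(\delta')$ there. A small $\delta'$ proves the claim.

*Step 2: the function $P$.* For $i\in J$, let $(\lambda_i,\phi_i)$ be the principal Dirichlet eigenpair for the weight $a1_{\omega_i}$ on a thin neighbourhood of $\overline\omega_i$ in $\mathbb R^N$. As the neighbourhood shrinks, $\lambda_i\to R_i^{-2}$. This follows from weak compactness, since an $H^1(\mathbb R^N)$ function vanishing outside the Lipschitz domain $\omega_i$ belongs to $H^1_0(\omega_i)$.

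Fix disjoint neighbourhoods, away from the other wells, with $\lambda_i(R_i+\eta/4)^2\ge1$. In the Neumann case take them compactly contained in $\Omega$. Normalize so that $\phi_i>1$ on $\overline\omega_i$, and set

$$P=1+\sum_{i\in J}\zeta_i(\phi_i-1).$$

Here $\zeta_i\geq0$ is a cutoff supported in $\{\phi_i>1\}$ and equal to $1$ near $\overline\omega_i$. Then $P\ge1$, $P\in W^{2,r}(\Omega)$, and $P$ is smooth on $F$.

*Step 3: the supersolution.* Put $p=2/\varepsilon>2$ and $U=Ph_+^p$. Note that $pq=p-2$ and $\mu=p^2t^2$. In the Neumann case $\partial_\nu U=0$.

Near $\overline\omega_i$ with $i\in J$, the function $h$ is a constant larger than $R_i+\eta/4$. So $\lambda_iU^\varepsilon\ge\lambda_ih^2\ge1$, and

$$-\Delta U=\lambda_ia1_{\omega_i}U\ge a_{\mu,J}U^q.$$

Near $\overline\omega_j$ with $j\notin J$, the function $U$ is constant and $a_{\mu,J}\le0$.

What remains is a fixed compact subset of $F$, on which $a^-$ has a positive lower bound. There

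$$\begin{aligned}\Delta U&=h_+^{p-2}\big[p(p-1)P|\nabla h|^2+ph(P\Delta h+2\nabla P\cdot\nabla h)+h^2\Delta P\big]\\&\le p^2(\max P)^\varepsilon\big((t'+\eta/2)^2+C\varepsilon\big)a^-U^q.\end{aligned}$$

So $U$ is a supersolution if $(\max P)^\varepsilon\big((t'+\eta/2)^2+C\varepsilon\big)\le t^2$. For $\varepsilon$ below some $\varepsilon_0>0$, this follows from $t\ge t'+\eta$. For $\varepsilon\ge\varepsilon_0$ it holds for large $\mu$, because $t^2\ge\mu\varepsilon_0^2/4$.

Since $U>0$ on $\omega_i$ for $i\in J$, Lemma 9 gives $u\le U$. ∎

**Lemma 12.** *Let $\mu_n\to\infty$ and $t_n=\frac12(1-q_n)\sqrt{\mu_n}\to\bar t\in(0,\infty)$. Let $u_n$ be corresponding solutions of (P), all with the same active set $J\ne\emptyset$. Then*

$$Z_n:=u_n^{\varepsilon_n/2}\longrightarrow W:=\max_{i\in J}(R_i-\bar tD_i)_+\quad\text{in }L^2(\Omega).$$

*If $W>0$ on $\overline\Omega$, then $u_n\gg0$ for large $n$.*

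*Proof.* We have $\varepsilon_n\to0$. Lemma 11, with $t'=\bar t-2\eta$ and $\eta$ arbitrarily small, shows that the $Z_n$ are uniformly bounded and that $\limsup Z_n\le W$.

Let $\zeta\in C_c^\infty(\Omega)$ and $s>0$. Test the equation with $\zeta^2(u_n+s)^{-q_n}$ and multiply by $\varepsilon_n^2/4$. For $Y=(u_n+s)^{\varepsilon_n/2}$ this gives

$$q_n\int\zeta^2|\nabla Y|^2\le t_n^2\int a^-\zeta^2+\varepsilon_n\int\zeta Y\,\nabla\zeta\cdot\nabla Y.$$

Apply Young's inequality and let $s\to0$:

$$\Big(q_n-\frac{\varepsilon_n}2\Big)\int\zeta^2|\nabla Z_n|^2\le t_n^2\int a^-\zeta^2+\frac{\varepsilon_n}2\int Z_n^2|\nabla\zeta|^2.$$

So every subsequence has a further subsequence converging weakly in $H^1_{\rm loc}$ and a.e. to some $Z$. Since $\zeta$ is arbitrary, the limit satisfies

$$0\le Z\le W,\qquad|\nabla Z|^2\le\bar t^{\,2}a^-.$$

In particular $Z\in W^{1,2r}(\Omega)$, and $Z$ equals a constant $z_i$ on $\omega_i$. The function $(z_i-Z)/\bar t$ is admissible in the definition of $D_i$. Hence $Z\ge z_i-\bar tD_i$.

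For $i\in J$ and $\phi\in C_c^\infty(\omega_i)$, testing with $\phi^2/u_n$ gives $\int aZ_n^{-2}\phi^2\le\int|\nabla\phi|^2$. By Fatou's lemma, $z_i\ge R_i$. Thus $Z=W$, and dominated convergence proves the first assertion.

Now choose $\theta>0$ with $W^2\ge4\theta$ on $\overline\Omega$. Apply Section 2 with $b=\mu_na^-$ and $w_n=u_n+\theta^{1/\varepsilon_n}$. We have

$$\max(Z_n^2,\theta)\le w_n^{\varepsilon_n}\le2^{\varepsilon_n}\max(Z_n^2,\theta).$$

Hence $\varepsilon_ng_n\to\log W^2\ge\log(4\theta)$ in $L^1(\Omega)$.

We may take $\varepsilon_nA_n=2t_n(\|a^-\|_r/\theta)^{1/2}$, which is bounded. For fixed $\rho\le\rho_0$, (9) then gives

$$\varepsilon_ng_n\ge\log(4\theta)-o(1)-C\rho^{\sigma/2}\quad\text{uniformly on }\{d\ge\delta_{\varepsilon_n}\},$$

with $C$ independent of $\rho$ and $n$. Choose $\rho$ small and then $n$ large, so that the right side exceeds $\log(2\theta)$. Since $\varepsilon_n^3\mu_n\to0$, (6) and Lemma 7 give $u_n\gg0$. ∎

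*Proof of Theorem 2.* As in Section 3, nontrivial solutions have nonempty active sets. By Lemma 9, two solutions with the same active set coincide.

For large $\mu$, all the weights $a_{\mu,J}$ have negative integral. Lemma 10 then gives, for every $q$, a solution $u_J$ with weight $a_{\mu,J}$ that is positive on $\omega_i$ for $i\in J$. In particular, $u_{[m]}$ is the unique solution of (P) with active set $[m]$.

Suppose $J$ is proper and $t\ge\tau(J)+\eta$. Put $t'=\tau(J)+\eta/2$. Choose $\eta'\in(0,\eta/2]$ with $R_i+\eta'<t'D_{ij}$ for all $i\in J$ and $j\notin J$. By Lemma 11, for large $\mu$ the function $u_J$ vanishes on every $\omega_j$ with $j\notin J$. So it solves (P) and has active set $J$.

Suppose $t\ge t_0+\eta$, and put $t'=t_0+\eta/2$. There are $x\in F$ and $\eta'\in(0,\eta/2]$ with $R_i+\eta'<t'D_i(x)$ for all $i$. By Lemma 11, $u_{[m]}$ vanishes near $x$ for large $\mu$.

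Finally, suppose one of the two remaining assertions fails along a sequence $\mu_n\to\infty$. The solutions involved are nontrivial and not strongly positive, so Theorem 1(a) keeps $t_n$ away from zero. We may assume that $t_n\to\bar t>0$ and that the active set $J$ is fixed.

* If $J$ is proper and $\bar t<\tau(J)$, then $W>0$ on some $\omega_j$ with $j\notin J$. But $Z_n=0$ there, contradicting Lemma 12.
* If $J=[m]$ and $\bar t<t_0$, then $W>0$ on $\overline\Omega$. Lemma 12 gives $u_n\gg0$, again a contradiction. ∎

## 6. Proof of Theorem 3

Sufficiency follows from Theorem 1. Assume that (H) fails for $\{B^k\}$, and fix $q$. Let $K\ge12$ be a constant to be chosen. Below, $C$ depends only on $N$.

Let $d_0>0$ be the distance from $\bigcup B^k$ to $\partial\Omega$. The set $S=\{k:(K+1)r_k\ge d_0\}$ is finite. Write $i\to j$ if $|x_i-x_j|\le Kr_i$. For $i\notin S$, such a step is a $K'$-link along a segment, with $\rho=r_i/2$ and $K'$ independent of $i,j$.

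Since (H) fails, the set $J$ of indices outside $S$ from which no chain of steps reaches $S$ is nonempty. If $i\in J$ and $j\notin J$, then $|x_i-x_j|>Kr_i$.

Consider the $1$-Lipschitz function

$$h(x)=\sup_{i\in J}\big(Kr_i/2-|x-x_i|\big)_+.$$

It vanishes near $\partial\Omega$. It also vanishes on $B^j$ for $j\notin J$, because $r_j\le|x_i-x_j|/3$. On $3B^i$ with $i\in J$, it satisfies $h\ge Kr_i/4$.

We use the regularized distance [12, Ch. VI, Theorem 2]. Off any closed subset of $\mathbb R^n$ there is a smooth function comparable to the distance to that set, with gradient bounded by $C_n$ and Hessian bounded by $C_n/\text{distance}$. The comparability constants also depend only on $n$.

Apply this to the epigraph of $h$ in $\mathbb R^{N+1}$, whose distance from $(x,0)$ lies between $h(x)/\sqrt2$ and $h(x)$. Restrict to $\mathbb R^N\times\{0\}$, square, and extend by zero. We obtain $Q\in C^{1,1}$ with

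$$C^{-1}h^2\le Q\le Ch^2,\qquad|\nabla Q|^2\le CQ,\qquad|\Delta Q|\le C.$$

Let $\Psi\ge0$ be the radial $C^{1,1}$ function that vanishes outside $B_3(0)$ and satisfies

$$-\Delta\Psi=\tfrac43\ \text{ in }B_1(0),\qquad-\Delta\Psi=-\tfrac43(3^N-1)^{-1}\ge-\tfrac23\ \text{ in }B_3(0)\setminus B_1(0).$$

Put $\psi=\sum_{i\in J}r_i^2\Psi((x-x_i)/r_i)$. The series converges in $W^{2,r}$. Let $a'$ equal $-1$ on the balls $B^j$, $j\notin J$, and equal $a$ elsewhere. Then

$$-\Delta\psi\ge a'+\tfrac13,\qquad|\nabla\psi|^2\le CK^{-2}Q.$$

For $\eta,s>0$, the function $v=\eta\varepsilon^2Q+\varepsilon\psi+s$ therefore satisfies

$$-\Delta v-\varepsilon a'-\frac q\varepsilon\frac{|\nabla v|^2}v\ge\varepsilon\Big(\frac13-C\eta-\frac C{\eta\varepsilon^2K^2}\Big).$$

Choose $\eta=\eta(N)$ small and then $K=K(N,q)$ large, so that the right side is nonnegative. Since $v$ is constant near $\partial\Omega$, (10) shows that $v^{1/\varepsilon}$ is a supersolution for the weight $a'$.

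We have $\int a'<0$, because the balls fill at most a third of $\Omega$. So Lemma 10 gives a nontrivial solution $u$ with weight $a'$. Lemma 9 and $s\to0$ give

$$u^\varepsilon\le\eta\varepsilon^2Q+\varepsilon\psi.$$

Thus $u=0$ wherever $h=0$. In particular, $u$ has compact support in $\Omega$ and vanishes wherever $a'\neq a$. So it solves the problem with weight $a$. ∎

## 7. Proof of Theorem 4

Fix $q\in(q_0,1)$ and put $\gamma=(1-q_0)/(1-q)>1$.

If $u_0$ is a solution with exponent $q_0$, then $\hat u_0=\gamma^{-1/\varepsilon}u_0^\gamma$ is a subsolution with exponent $q$ and the same weight. To see this, test the equation with $(u_0+s)^{\gamma-1}\phi$, where $\phi\ge0$. Discard the nonnegative term containing $|\nabla u_0|^2$, let $s\to0$, and use $q_0+\gamma-1=\gamma q$.

**Claim.** *If $u_0\gg0$, then every solution $u\ge\hat u_0$ with exponent $q$ is strongly positive.*

This is clear in the Neumann case. In the Dirichlet case, $u^{q-1}\le Cd^{q_0-1}\le C'/d$, so $\Delta u\le C'a^-u/d$.

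For small $\delta$, let $\Sigma=\{d<\delta\}$, take $h$ from (7), and put $k=\min_{\{d\ge\delta\}}u>0$. Solve $-\Delta\psi=C'\delta^{-1}a^-1_\Sigma$ with zero boundary values. If $\delta$ is small enough,

$$0\le\psi\le C\delta^{-1}\|a^-\|_{L^r(\Sigma)}\,d\le d/(4\delta).$$

The function $u/k-h+\psi$ is nonnegative on $\partial\Sigma$. Wherever it is negative in $\Sigma$ we have $u/k<d/\delta$, so it is superharmonic there. Hence $u/k\ge d/(4\delta)$ in $\Sigma$, which proves the claim.

*The set $\mathcal I(a)$.* Let $u_0\gg0$ be a solution with exponent $q_0$. Solve $-\Delta\psi=a+c$ with the given boundary condition. Here $c=1$ in the Dirichlet case and $c=-|\Omega|^{-1}\int a>0$ in the Neumann case.

By (10), for large $k$ the function $(k+\varepsilon\psi)^{1/\varepsilon}$ is a supersolution lying above $\hat u_0$. The method of sub- and supersolutions gives a solution $u\ge\hat u_0$. By the claim, $u\gg0$.

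*The set $\mathcal A(a)$.* Let $q_0\in\mathcal A(a)$, and let $u$ be a nontrivial solution with exponent $q$. Put $a'=a-a^+1_{\{u=0\}}$. Then $u$ is also a solution with weight $a'$. This weight changes sign, since $\int a'u^{q+1}=\int|\nabla u|^2>0$. It also satisfies $\int a'\le\int a$.

Lemma 10 gives a nontrivial solution $u_0$ with weight $a'$ and exponent $q_0$. By Lemma 9, $\hat u_0\le u$. So $u_0$ vanishes wherever $a'\ne a$, and it solves the problem with weight $a$. Since $q_0\in\mathcal A(a)$, we have $u_0\gg0$. The claim gives $u\gg0$. ∎
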